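\documentclass[10pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\A}{\mathcal{A}}

\title{\sc Weighted Gaps: Three Case Studies Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, elementary proofs of the enumerations of $\Av(4213,3142)$, $\Av(4312,3142)$ and $\Av(4231,3124)$ due to Albert, Atkinson, and Vatter. Each proof assigns weights to the places where a new first entry can be inserted.
\end{abstract}

\section{Introduction}

A permutation \emph{avoids} a pattern if none of its subsequences has the same relative order as that pattern, and the \emph{class} $\Av(B)$ consists of the permutations avoiding every pattern in $B$. Albert, Atkinson, and Vatter~\cite{aav} found the generating functions of
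\[
\Av(4213,3142),\qquad \Av(4312,3142),\qquad \Av(4231,3124).
\]
Their method is to classify the simple permutations of each class and then determine how these may be inflated. For the first class the classification rests on a theorem of Schmerl and Trotter. For the other two, a case analysis places the simple permutations in a geometric grid class. They are then encoded by a regular language, which is counted by computer. The only other derivation we know of is by the automatic search of Albert, Bean, Claesson, Nadeau, Pantone, and Ulfarsson~\cite{ce}, which finds a specification for every class defined by two patterns of length four.

Here we prove all three theorems of~\cite{aav} by hand, with no use of simple permutations, grid classes or automata. The first two follow from one proposition about the entries preceding the maximum, and the third follows from a telescoping sum.

The tools are classical. Active sites come from the generating trees of Chung, Graham, Hoggatt, and Kleiman~\cite{cghk} and West~\cite{west}. The telescoping sum is a form of the kernel method, for which see Knuth~\cite[Section 2.2.1]{knuth} and Banderier et al.~\cite{gfgt}. That avoiding $3142$ or $2413$ forces entries into a chain of blocks has been used for other classes, for instance by Callan, Mansour, and Shattuck~\cite{cms} and by Miner and Pantone~\cite[Section 3]{mp}. What we add is a choice of decompositions and weights for which these tools lead straight to the answers.

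A permutation $\pi$ of length $n\ge0$ has \emph{gaps} $0,1,\dots,n$, where gap $g$ lies between the values $g$ and $g+1$. Two entries \emph{straddle} a gap if one is below it and the other above. To \emph{prepend} in gap $g$ is to place a new entry of value $g+\frac12$ at the left end of $\pi$ and renumber. When $\pi$ lies in a given class, the gap is \emph{active} if the result also lies in the class, and the result is then a \emph{child} of $\pi$.

The \emph{sum} $\sigma\oplus\tau$ consists of $\sigma$ followed by a copy of $\tau$ lying wholly above it. In the \emph{skew sum} $\sigma\ominus\tau$ the copy lies wholly below. Every permutation is uniquely a sum of nonempty sum indecomposable permutations, its \emph{sum components}, and \emph{skew components} are defined in the same way. We need two familiar facts.
\begin{itemize}
\item[(F1)] In a $213$-avoider, the entries greater than the first entry precede those less than it. Thus the nonempty $213$-avoiders are the permutations $(1\oplus\sigma)\ominus\tau$ with $\sigma,\tau\in\Av(213)$.
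\item[(F2)] In a $312$-avoider, the entries before the minimum are less than those after it. Thus the sum indecomposable $312$-avoiders are the permutations $\sigma\ominus1$ with $\sigma\in\Av(312)$. Taking inverses, a sum indecomposable $231$-avoider begins with its maximum.
\end{itemize}
In particular, $\Av(213)$ and $\Av(312)$ are both counted by the Catalan series $C=1+xC^2$. We put
\[
c=C-1=xC^2=\frac{1-2x-\sqrt{1-4x}}{2x}.
\]
In each section $\A$ denotes the class being counted, $F$ is its generating function, and $f=F-1$ counts its nonempty members. All series are formal.

\section{Example \#1: Avoiding 4213 and 3142}

The first two classes have almost the same structure, so we describe them together. Let $\theta$ be $213$ or $312$, and let $\A=\Av(1\ominus\theta,3142)$. Both forbidden patterns contain $\theta$, so $\Av(\theta)\subseteq\A$. Prepending to a $\theta$-avoider cannot create $1\ominus\theta$. Hence \emph{a gap of a $\theta$-avoider is inactive precisely when it is straddled by the `$3$' and `$2$' of a copy of $132$.}

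Write a permutation of length $n\ge1$ as $\pi=\alpha\,n\,\beta$. Let $\alpha_g$ be the subsequence of $\alpha$ lying in gap $g$ of $\beta$, that is, formed by the entries which exceed exactly $g$ entries of $\beta$. For example, $2147365$ has $\beta=365$, $\alpha_0=21$ and $\alpha_1=4$. When speaking of gaps or of membership in a class, we identify a sequence with its pattern.

\begin{proposition}\label{prop-max}
The permutation $\pi=\alpha\,n\,\beta$ lies in $\A$ if and only if
\begin{enumerate}
\item[(i)] $\beta$ avoids $\theta$, and $\alpha$ is the concatenation $\alpha_0\alpha_1\cdots\alpha_{|\beta|}$;
\item[(ii)] each $\alpha_g$ lies in $\A$, and is empty if $g$ is an inactive gap of $\beta$; and
\item[(iii)] in the case $\theta=312$, the block $\alpha_g$ is increasing whenever $\beta$ has a copy of $12$ below gap $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi\in\A$. As $\beta$ follows $n$, it avoids $\theta$. If an entry $a$ of $\alpha$ preceded an entry $a'$ of $\alpha$ in a lower gap, then some $b$ in $\beta$ would satisfy $a'<b<a$, making $a\,a'\,n\,b$ a copy of $3142$. This gives (i). Condition (ii) holds because $\A$ is closed under deleting entries, and (iii) is forced by the avoidance of $4312$.

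Conversely, assume (i)--(iii) and suppose that $\pi$ contains a copy of a forbidden pattern. Since $\beta$ avoids $\theta$, the copy begins neither in $\beta$ nor at $n$, so it begins in some $\alpha_g$. This block is contiguous in both position and value. It therefore meets the copy in a prefix of the pattern whose values are consecutive, and by (ii) this prefix is proper. The only such prefixes are a single entry and the $43$ of $4312$. In either case the next entry of the copy is smaller than the first, so by (i) it lies in $\beta$, as do all those after it. If the prefix is a single entry then $g$ is inactive, contrary to (ii). If it is $43$ then (iii) fails.
\end{proof}

So we may choose $\beta\in\Av(\theta)$ and then fill its gaps independently. Let the \emph{weight} of a gap be the generating function of its permitted contents. This is $1$ for an inactive gap, $1/(1-x)$ for an active gap restricted by (iii), and $F$ for any other active gap. Then
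\begin{equation}\label{eq-G}
f=xG,\qquad\text{where}\qquad G=\sum_{\beta\in\Av(\theta)}x^{|\beta|}\prod_{g=0}^{|\beta|}(\text{weight of }g).
\end{equation}

Now take $\theta=213$. The empty permutation contributes $F$ to $G$. By (F1), any other $\beta$ is uniquely $(1\oplus\sigma)\ominus\tau$, and each copy of $132$ in it lies within $1\oplus\sigma$ or within $\tau$. The gaps below the first entry of $\beta$ are those of $\tau$, with unchanged weights. The gaps above it are those of $\sigma$, and such a gap is active in $\beta$ exactly when no inversion of $\sigma$ straddles it. If $\sigma$ has $j$ sum components, there are $j+1$ gaps of this kind.

A nonempty $213$-avoider is the sum of any number of single points followed by an arbitrary sum indecomposable $213$-avoider. The latter are therefore counted by $(1-x)c$, and summing $x^{|\sigma|}F^{j+1}$ over all $\sigma$ gives the bracket in
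\[
G=F+x\left(F+\frac{(1-x)cF^2}{1-xF}\right)G.
\]
Multiplying by $x$ and using $1+f=F$, we find
\begin{equation}\label{eq-one}
f=xF^2+\frac{x(1-x)cfF^2}{1-xF}.
\end{equation}
This determines each coefficient of $f$ from the earlier ones. To eliminate $c$, write it as $U=xcV$, where $U=(f-xF^2)(1-xF)$ and $V=(1-x)fF^2$. Then $(U+xV)^2=x^2C^2V^2=UV$. Here
\begin{align*}
U&=x^2f^3+(3x^2-2x)f^2+(3x^2-3x+1)f+x^2-x,\\
U+xV&=xf^3+x^2f^2+(2x^2-2x+1)f+x^2-x,
\end{align*}
and expanding $(U+xV)^2-UV$ proves the first theorem.

\begin{theorem}[Albert, Atkinson, and Vatter~\cite{aav}]
If $f$ counts the nonempty members of $\Av(4213,3142)$ by length, then
\begin{multline*}
x^3f^6+(7x^3-7x^2+2x)f^5+(x^4+14x^3-21x^2+10x-1)f^4\\
+(4x^4+8x^3-19x^2+11x-2)f^3+(6x^4-5x^3-2x^2+2x)f^2\\
+(4x^4-7x^3+4x^2-x)f+x^4-2x^3+x^2=0.
\end{multline*}
\end{theorem}

Iterating \eqref{eq-one} produces $1,2,6,22,89,379,\dots$, in agreement with A165541 in~\cite{oeis}.

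\section{Example \#2: Avoiding 4312 and 3142}

We evaluate \eqref{eq-G} again, now with $\theta=312$. By (F2) there are three kinds of $\beta$.
\begin{itemize}
\item The empty permutation contributes $F$.
\item Suppose $\beta=\sigma\ominus1$ with $\sigma\in\Av(312)$. The last entry lies in no copy of $12$ or $132$, so the gaps of $\sigma$ keep their weights. The new bottom gap has weight $F$. These permutations contribute $xFG$.
\item Suppose $\beta=\sigma\oplus(\tau\ominus1)$ with $\sigma,\tau\in\Av(312)$ and $\sigma$ nonempty. Gaps $0,\dots,|\sigma|$ have the same weights as in $\sigma$, since a copy of $12$ or $132$ whose `$2$' is in $\sigma$ lies wholly in $\sigma$. A gap interior to $\tau\ominus1$ is straddled by the maximum and minimum of that component. These form a $132$ with any entry of $\sigma$, so the gap is inactive. The top gap is active and lies above a copy of $12$, so it has weight $1/(1-x)$. These permutations contribute $(G-F)\,xC/(1-x)$.
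\end{itemize}
Adding the three contributions and multiplying by $x$ gives
\begin{equation}\label{eq-two}
f=xF^2+\frac{xC\,(f-xF)}{1-x}.
\end{equation}
This says that $U=xCV$, where now
\[
U=(1-x)\bigl(-xf^2+(1-2x)f-x\bigr),\qquad V=(1-x)f-x.
\]
Hence $U^2-UV+xV^2=xV^2(xC^2-C+1)=0$. Expanding the left side and dividing by $x$ proves the second theorem.

\begin{theorem}[Albert, Atkinson, and Vatter~\cite{aav}]
If $f$ counts the nonempty members of $\Av(4312,3142)$ by length, then
\begin{multline*}
(x^3-2x^2+x)f^4+(4x^3-9x^2+6x-1)f^3\\
+(6x^3-12x^2+7x-1)f^2+(4x^3-5x^2+x)f+x^3=0.
\end{multline*}
\end{theorem}

Iterating \eqref{eq-two} produces $1,2,6,22,88,367,\dots$, in agreement with A165538 in~\cite{oeis}.

\section{Example \#3: Avoiding 4231 and 3124}

Let $\A=\Av(4231,3124)$. Its two forbidden patterns have a common description: a sequence $a\,b\,u\,v$ is a copy of one of them exactly when $b<u<a$ and $v$ does not lie between $b$ and $a$. In particular, gap $0$ is always active.

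Call two distinct active gaps of $\pi\in\A$ \emph{linked} if the entries whose values lie between them form a suffix of $\pi$. For example, every gap of $2143$ is active, and the linked pairs are $\{2,3\}$, $\{2,4\}$ and $\{0,4\}$.

\begin{proposition}\label{prop-links}
Let $g$ be an active gap of $\pi\in\A$.
\begin{enumerate}
\item[(a)] Prepend in $g$, splitting it into a lower half $g^-$ and an upper half $g^+$. The active gaps of the child are the active gaps of $\pi$ below $g$, the two halves of $g$, and the gaps above $g$ that are linked to $g$ in $\pi$.
\item[(b)] If $g\ne0$ and $g$ is linked to a gap $h>g$, then $g$ is linked to every active gap between $g$ and $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Call the new entry $b$, and prepend a further entry $a$, lying in gap $h$ of $\pi$. For the result to lie in $\A$, the gap $h$ must be active in $\pi$. Given this, a forbidden pattern must use both new entries, and so has the form $a\,b\,u\,v$. Such a pattern exists exactly when $h>g$ and some entry between $g$ and $h$ is followed by an entry not between them, that is, when $h>g$ and $h$ is not linked to $g$.

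(b) Let $e$ be active, with $g<e<h$. The entry $1$ lies below $g$, so it precedes the suffix formed by the entries between $g$ and $h$. If an entry $u$ between $g$ and $e$ preceded an entry $v$ between $e$ and $h$, then an entry prepended in $e$ would form a $3124$ with $1\,u\,v$. So the entries between $g$ and $e$ come last.
\end{proof}

Call an active gap \emph{marked} if it is linked to a lower gap other than $0$. By (b), if a nonzero gap is linked to any higher gap, then it is the highest active gap below the last entry of $\pi$. So there is at most one such gap, which we call the \emph{pivot}. Again by (b), the marked gaps are consecutive among the active gaps and begin immediately above the pivot.

Give each unmarked active gap the weight $C$, and each marked gap the weight
\[
D=\frac1{1-c}.
\]
Let $W(\pi)$ be the product of these weights; for instance, $W(2143)=C^3D^2$. Let $r(\pi)$ be the number of gaps linked to $0$. The weights are chosen so that the sum of $W$ over the children of $\pi$ telescopes.

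\begin{proposition}\label{prop-telescope}
For every $\pi\in\A$,
\[
x\sum_{\pi'\text{ a child of }\pi}W(\pi')=W(\pi)-1+c\,\bigl(D^{r(\pi)}-1\bigr).
\]
\end{proposition}

\begin{proof}
Let $0=g_0<\dots<g_m$ be the active gaps, and let $r_i$ be the number of higher gaps linked to $g_i$. Let $P_i$ be the product of the weights of $g_0,\dots,g_i$, so that $P_{-1}=1$, $P_0=C$ and $P_m=W(\pi)$.

Prepend in $g_i$ and apply Proposition~\ref{prop-links}(a). The active gaps up to and including $g_i^-$ have the same links among themselves as in $\pi$, and so the same marks. The gap $g_i^+$ is unmarked: a suffix linking it to a lower gap contains the new first entry, so it is the whole child and the lower gap is $0$. The remaining $r_i$ active gaps are linked to $g_i^+$, and so are marked. This child therefore has weight $CP_iD^{r_i}$.

Since $1-1/C=xC$ and $1-1/D=c=xC(1+c)$, we have
\[
P_i-P_{i-1}=
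\begin{cases}
xCP_i&\text{if $g_i$ is unmarked,}\\
xCP_i+xC(P_i-P_{i-1})&\text{if $g_i$ is marked.}
\end{cases}
\]
If there is a pivot $g_p$, then the marked gaps are $g_{p+1},\dots,g_{p+r_p}$, and their differences $P_i-P_{i-1}$ add up to $P_p(D^{r_p}-1)$. Every nonzero $g_i$ other than the pivot has $r_i=0$. Thus, with or without a pivot, summing over $i$ gives
\[
W(\pi)-1=xC\Bigl(P_0+\sum_{i=1}^mP_iD^{r_i}\Bigr).
\]
Subtracting this from $x\sum W(\pi')=xC\sum_{i=0}^mP_iD^{r_i}$ leaves $xCP_0(D^{r_0}-1)=c(D^{r(\pi)}-1)$.
\end{proof}

Multiply this identity by $x^{|\pi|}$ and sum over $\A$. Every nonempty member of $\A$ is a child of exactly one member, so all the terms involving $W$ cancel except for the weight $C$ of the empty permutation. Since $D^j-D^{j-1}=cD^j$, what remains is
\begin{equation}\label{eq-sum}
F=C+c^2\sum_{\pi\in\A}x^{|\pi|}\sum_{j=1}^{r(\pi)}D^j.
\end{equation}

To evaluate the double sum, note that a gap $h>0$ is linked to $0$ exactly when it is active and $\pi=\sigma\ominus\tau$ with $|\tau|=h$, where $\sigma$ may be empty. For such a decomposition, a forbidden pattern created by prepending in $h$ has its second entry, and hence all later entries, in $\tau$. So $h$ is active if and only if $\tau$ avoids $231$. This property passes to suffixes of $\tau$, so for the $j$th lowest gap linked to $0$, the permutation $\tau$ has exactly $j$ skew components.

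Now $3124$ is skew indecomposable, while $4231$ splits only as $1\ominus231$ or $312\ominus1$. Hence, for a nonempty $231$-avoider $\tau$, we have $\sigma\ominus\tau\in\A$ if and only if $\sigma$ avoids $312$ and $\tau$ avoids $3124$. (These skew sums, and the count of $\Av(231,3124)$ below, also appear in~\cite{aav}.) The double sum in \eqref{eq-sum} is therefore $C$ times the generating function of the nonempty $\tau\in\Av(231,3124)$, with a factor $D$ for each skew component.

Such a $\tau$ is the skew sum of any number of single points followed by an arbitrary skew indecomposable member of $\Av(231,3124)$. Let $K$ count these indecomposable members. Then $K/(1-x)$ counts all nonempty members, and the double sum equals
\[
\frac{CKD}{1-xD}=\frac{CK}{1-x-c}.
\]
A skew indecomposable member of length at least two does not begin with its maximum, so it is sum decomposable by (F2). Its first sum component avoids $312$ and, by (F2), begins with its own maximum, so it is decreasing. Conversely, the sum of a nonempty decreasing permutation and a nonempty member is a skew indecomposable member. Thus $K=x+xK/(1-x)^2$, which gives $K=x(1-x)^2/Q$ with $Q=1-3x+x^2$. Equation \eqref{eq-sum} becomes
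\[
F=C+\frac{x(1-x)^2c^2C}{Q\,(1-x-c)}.
\]

The class is now counted, and it remains to put the answer in the form given in~\cite{aav}. From $C=1+xC^2$ we get
\[
C(1-x-c)=1-(1-x)cC\qquad\text{and}\qquad C^{-3}=(1-x)(1-xC)-x=Q-x(1-x)c.
\]
Together with $cC=xC^3$, these yield
\begin{equation}\label{eq-three}
(1-x-c)F=1-(1-x)cC\,\frac{Q-x(1-x)c}{Q}=1-\frac{x(1-x)}{Q}.
\end{equation}
Put $L=1-4x+2x^2$. The right side of \eqref{eq-three} is $L/Q$, while $1-x-c=(\sqrt{1-4x}-L)/(2x)$ and $1-4x-L^2=4x(1-5x+4x^2-x^3)$. So
\[
F=\frac{L\,(L+\sqrt{1-4x})}{2Q\,(1-5x+4x^2-x^3)},
\]
and subtracting $1$ proves the third theorem.

\begin{theorem}[Albert, Atkinson, and Vatter~\cite{aav}]
The nonempty members of $\Av(4231,3124)$ are counted by
\[
f=\frac{1-8x+20x^2-20x^3+10x^4-2x^5-(1-4x+2x^2)\sqrt{1-4x}}{2(1-3x+x^2)(-1+5x-4x^2+x^3)}.
\]
\end{theorem}

The coefficients begin $1,2,6,22,88,363,1508,\dots$, which is A165535 in~\cite{oeis}.

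\section{Conclusion}

Equation \eqref{eq-three} amounts to a short recurrence. If $a_n$ is the number of permutations of length $n$ in $\Av(4231,3124)$, then $a_0=1$ and
\[
a_n=a_{n-1}+\sum_{i=1}^n\frac1{i+1}\binom{2i}{i}a_{n-i}-\mathrm{Fib}_{2n-1}\qquad(n\ge1),
\]
where $\mathrm{Fib}_1,\mathrm{Fib}_3,\mathrm{Fib}_5,\ldots=1,2,5,\ldots$ are the Fibonacci numbers of odd index. Our route to it involves cancellation, and it would be interesting to have a bijective proof.

The arguments above exploit the particular forbidden patterns. They shorten these three enumerations, but they do not replace the general theory of inflations of geometric grid classes which the examples of~\cite{aav} were chosen to illustrate.

\begin{thebibliography}{9}

\bibitem{aav}
M.~H. Albert, M.~D. Atkinson, and V.~Vatter,
Inflations of geometric grid classes: three case studies,
\emph{Australas. J. Combin.} 58 (2014); arXiv:1209.0425.

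\bibitem{ce}
M.~H. Albert, C.~Bean, A.~Claesson, \'E.~Nadeau, J.~Pantone, and H.~Ulfarsson,
Combinatorial Exploration: an algorithmic framework for enumeration,
arXiv:2202.07715.

\bibitem{gfgt}
C.~Banderier, M.~Bousquet-M\'elou, A.~Denise, P.~Flajolet, D.~Gardy, and D.~Gouyou-Beauchamps,
Generating functions for generating trees,
\emph{Discrete Math.} 246 (2002), 29--55.

\bibitem{cms}
D.~Callan, T.~Mansour, and M.~Shattuck,
Enumeration of permutations avoiding a triple of 4-letter patterns is all done,
arXiv:1709.04279.

\bibitem{cghk}
F.~R.~K. Chung, R.~L. Graham, V.~E. Hoggatt, Jr., and M.~Kleiman,
The number of Baxter permutations,
\emph{J. Combin. Theory Ser. A} 24 (1978), 382--394.

\bibitem{knuth}
D.~E. Knuth,
\emph{The Art of Computer Programming, Volume 1},
Addison-Wesley, 1968.

\bibitem{mp}
S.~Miner and J.~Pantone,
Completing the structural analysis of the $2\times4$ permutation classes,
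arXiv:1802.00483.

\bibitem{oeis}
The On-Line Encyclopedia of Integer Sequences, \texttt{https://oeis.org}.

\bibitem{west}
J.~West,
Generating trees and forbidden subsequences,
\emph{Discrete Math.} 157 (1996), 363--374.

\end{thebibliography}

\end{document}
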